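# Multiplication of sections on strict wonderful varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi, Gandini and Maffei proved that the multiplication of sections of nef line bundles is surjective on model wonderful varieties of simply connected type. We determine exactly when this multiplication is surjective, for every pair of nef line bundles on every wonderful variety without simple spherical roots. This class contains all strict wonderful varieties. Surjectivity always holds if one bundle is ample, or if the group has no factor $B_r$ with $r\ge4$.

## 1. Introduction

Let $G$ be a simply connected semisimple complex group with set of simple roots $S$. Let $M$ be a wonderful $G$-variety with set of spherical roots $\Sigma$. As in [BGM], the centre of $G$ acts trivially. For nef (equivalently, globally generated) line bundles, consider
$$m_{L,L'}:\Gamma(M,L)\otimes\Gamma(M,L')\to\Gamma(M,L\otimes L').$$

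**Known results.** Surjectivity has been proved for:

- group compactifications, by Kannan [K];
- adjoint symmetric varieties, by Chirivì and Maffei [CM];
- model varieties of simply connected type (the main theorem of [BGM]), comodel varieties, and the varieties attached to spherical nilpotent orbits [BGM];
- the varieties attached to spherical nilpotent orbits of symmetric pairs [BCG, BG1, BG2].

It passes to the localizations, quotients and parabolic inductions of these varieties. It fails for some pairs on the model variety of $SO(2r+1)$, $r\ge4$ [BGM, §9.1]. Ample bundles are always very ample [P]. I know of no earlier result proving projective normality for all strict wonderful varieties, or determining the failing pairs for $SO(2r+1)$.

**New results.** We assume only that $\Sigma\cap S=\varnothing$. This holds for every *strict* wonderful variety, that is, every one that embeds equivariantly in the projective space of a simple module [P]. In particular it holds for all adjoint symmetric varieties and all model varieties.

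Let $I=\{\beta_1,\dots,\beta_{2k}\}\subset S$ be a subdiagram of type $B_{2k}$, $k\ge2$, in Bourbaki's order. Call $I$ *special* if
$$\beta_1+\beta_2,\ \beta_2+\beta_3,\ \dots,\ \beta_{2k-1}+\beta_{2k},\ 2\beta_{2k}\ \in\ \Sigma .$$
Let $\omega_L$ be the weight of $L$ on the closed orbit. Call $L$ *$I$-exceptional* if $\langle\beta_i^\vee,\omega_L\rangle$ is $1$ for $i=2$ and $0$ for all other $i$.

**Theorem A.** *Suppose $\Sigma\cap S=\varnothing$, and let $L,L'$ be nef. Then $m_{L,L'}$ fails to be surjective if and only if $L$ and $L'$ are both $I$-exceptional for the same special subdiagram $I$.*

**Corollary B.** *Suppose $\Sigma\cap S=\varnothing$.*

1. *All maps $m_{L,L'}$ with $L,L'$ nef are surjective if and only if there is no special $B_4$. This holds whenever $G$ has no factor $B_r$, $r\ge4$.*
2. *If $L$ is ample and $L'$ is nef, then $m_{L,L'}$ is surjective. Hence every ample line bundle gives a projectively normal embedding of $M$.*
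3. *The section ring of a nef $L$ is generated in degrees at most $2$. It is generated in degree $1$ if and only if $L$ is not $I$-exceptional for any special $I$.*

Indeed, every special subdiagram contains a special $B_4$, and neither an ample bundle nor a power $L^n$, $n\ge2$, is exceptional.

We also prove the property (2-ht) proposed in [BGM, §2.1] for this whole class. The terms are defined in §3.

**Theorem C.** *If $\Sigma\cap S=\varnothing$, every covering difference has height at most $2$.*

The proof is by induction. A cancellation argument (Lemma 5.2) and a norm estimate (Lemma 5.3) treat the systems ending in a string of type $A$ roots. The remaining systems form a short list, apart from one family of type $B$, treated in §6. The results of [BGM] are used as base cases. Varieties with simple spherical roots are not covered.

## 2. Preliminaries

Let $\Delta$ be the set of colors. Then $\mathbb Z\Sigma\subset\operatorname{Pic}M=\mathbb Z\Delta$, and the nef classes form $\mathbb N\Delta$. Write $p_D(E)$ for the coefficient of a color $D$ in $E$, and $E=E^+-E^-$ for the decomposition into positive and negative parts. The symbol $\le$ compares these coefficients, whereas $F\preceq E$ means $E-F\in\mathbb N\Sigma$.

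There is a multiplicity-free decomposition
$$\Gamma(E):=\Gamma(M,L_E)=\bigoplus_{F\in\mathbb N\Delta,\ F\preceq E}s^{E-F}V_F .$$
Here $s^\gamma$ is $G$-invariant and $V_F$ is simple of highest weight $\omega_F$. Highest weight vectors $f_F\in V_F$ can be chosen with $f_Ef_F=f_{E+F}$.

From now on $\Sigma\cap S=\varnothing$. Call simple roots *nodes*. A node is *white* if it moves a color, and *black* otherwise. A white node $\alpha$ moves a unique color $D_\alpha$. On $\mathbb Z\Sigma$, the function $p_{D_\alpha}$ is $\alpha^\vee/2$ if $2\alpha\in\Sigma$, and $\alpha^\vee$ otherwise. Distinct nodes move the same color exactly when they are orthogonal and their sum is in $\Sigma$. The set $\Sigma$ and the black nodes determine $M$ [Lo].

We use three standard tools; see [BGM, §1].

**Restriction.** For $\Sigma'\subset\Sigma$, let $M(\Sigma')$ be the wonderful variety with spherical roots $\Sigma'$ for the semisimple subgroup with nodes $\operatorname{supp}\Sigma'$, with the inherited black nodes. Let $D,E,F$ be nef, with $\gamma=D+E-F\in\mathbb N\Sigma'$. Then $s^\gamma V_F\subset V_DV_E$ holds on $M$ if and only if it holds for the restricted bundles on $M(\Sigma')$ [BGM, Prop. 1.6]. Positive parts of elements of $\mathbb N\Sigma'$ are the same on both varieties.

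**Quotients.** A nonempty set $\Delta'$ of colors is *distinguished* if some positive combination of the $p_D$, $D\in\Delta'$, is nonnegative on $\Sigma$. It defines a wonderful quotient of smaller dimension, with colors $\Delta\setminus\Delta'$. Its spherical roots generate $\{\gamma\in\mathbb N\Sigma:p_D(\gamma)=0\text{ for }D\in\Delta'\}$. Pullback preserves spaces of sections.

**Duality.** Let $G/H$ be the open orbit, and let $h_E\in V_E^*$ be the $H$-eigenvector attached to $E$. Then $s^{D+E-F}V_F\subset V_DV_E$ if and only if some $G$-map $V_D^*\otimes V_E^*\to V_F^*$ is nonzero on $h_D\otimes h_E$. The image is then a multiple of $h_F$.

If $\mathbb N\Sigma$ contains an ample class, then $G/H$ is affine and $H$ is reductive. Suppose also that $D+E\in\mathbb N\Sigma$ and $\omega_E=\omega_D^*$. Then $h_D,h_E$ have opposite characters, and complete reducibility and multiplicity one give
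$$\langle h_D,h_E\rangle\ne0,\qquad s^{D+E}V_0\subset V_DV_E. \tag{1}$$

A triple of nef classes with $F\preceq D+E$ is *low* if $D'\preceq D$, $E'\preceq E$ and $F\preceq D'+E'$, with $D',E'$ nef, force $D'=D$ and $E'=E$. Call it *good* if $s^{D+E-F}V_F\subset V_DV_E$. We use the following published results.

- **(R1)** [CM, Thm. B]. Let $(\lambda,\mu,\nu)$ be a low triple of dominant weights of an irreducible root system, such that $\lambda+\mu-\nu$ has full support. Then $\nu=0$ and $\lambda,\mu$ are minuscule.
- **(R2)** [BGM, §3, Thm. 4.1]. On a model variety of simply connected type, all multiplications of nef bundles are surjective and all covering differences have height at most $2$. Here all nodes are white and $\Sigma$ consists of all sums of two adjacent nodes.
- **(R3)** [BGM, §7.3]. Let $G=\operatorname{Spin}(k)$ and $\Sigma=\{\alpha_1+\alpha_2,\dots,\alpha_{n-1}+\alpha_n,\,2\varepsilon_{n+1}\}$, with $2\le n\le(k-3)/2$. Every low triple in which $D,E$ are colors is good.

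**Lemma 2.1.** *Let $G=Sp(2n)$, $n\ge2$, and $\Sigma=\{2\alpha_1,\ \varepsilon_1+\varepsilon_2\}$. Then $(D_{\alpha_1},D_{\alpha_1},D_{\alpha_2})$ is good.*

*Proof.* Here $H=N(T_1)\times Sp(2n-2)$, where $T_1$ is a maximal torus of $Sp(2)$ [W]. Thus $h=h_{D_{\alpha_1}}\in\mathfrak{sp}(2n)$ is a semisimple matrix of rank two. Its square is self-adjoint and not scalar, so it has a nonzero component in the second fundamental representation. ∎

## 3. Primitive differences

Let $0\ne\gamma\in\mathbb N\Sigma$. Its *height* is the sum of the coefficients of $\gamma^+$. This is positive, since a nonzero sum of positive roots is not antidominant. We call $\gamma$ a *covering difference* if no nef class lies strictly between $\gamma^-$ and $\gamma^+$ for $\preceq$.

A *move* of $\gamma$ is a nonzero $\delta\in\mathbb N\Sigma$ with $\delta\preceq\gamma$ and $\delta^+\le\gamma^+$. Call $\gamma$ *primitive* if every move satisfies $\delta^+=\gamma^+$. Three facts follow directly from the definitions.

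- A minimal move is a covering difference.
- Covering differences are primitive.
- If $\gamma$ is primitive and $\gamma^+=D+E$ with $D,E$ colors, then $(D,E,\gamma^-)$ is low.

In the last situation, call $\gamma$ *good* if this triple is good. The next lemma is a variant of [BGM, Lemma 2.3].

**Lemma 3.1.** *Suppose every primitive element has height $1$, or has height $2$ and is good. Then all multiplications of nef bundles are surjective.*

*Proof.* For $A$ nef, put $\Pi(A)=\prod_D\Gamma(D)^{p_D(A)}\subset\Gamma(A)$. We show by induction on $\gamma=A-F$ that $s^\gamma V_F\subset\Pi(A)$. Multiplying by a highest weight vector reduces us to $A=\gamma^+$ and $F=\gamma^-$. The claim is clear if $\gamma$ is zero or primitive.

Otherwise there is a move $\delta$ with $A=\delta^++A_0$ and $A_0\ne0$. By induction, $s^{\gamma-\delta}V_F\subset\Pi(\delta^-)\Pi(A_0)$. Hence $s^\gamma V_F\subset\Gamma(\delta^+)\Pi(A_0)$. By multiplicity-freeness,
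$$s^\gamma V_F\subset s^\eta V_{\delta^+-\eta}\,\Pi(A_0)$$
for some $\eta\preceq\gamma$. Since $\eta^+\le\delta^+$, we have $\eta\neq\gamma$. Induction gives $s^\eta V_{\delta^+-\eta}\subset\Pi(\delta^+)$. ∎

## 4. The spherical systems

In this section "root" means spherical root. The possible roots are as follows [W, BL], with nodes numbered within the support.

| Type | Root | Positive nodes | Free node |
|---|---|---|---|
| $a_n$, $n\ge2$ | $\alpha_1+\dots+\alpha_n$ in $A_n$ | $\alpha_1,\alpha_n$ | |
| $b_n$, $n\ge2$ | $\alpha_1+\dots+\alpha_n$ in $B_n$ | $\alpha_1$ | $\alpha_n$ |
| $c_n$, $n\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ in $C_n$ | $\alpha_2$ | $\alpha_1$ |
| $2a_1$ | $2\alpha$ | $\alpha$ | |
| $aa$ | $\alpha+\alpha'$ with $\alpha\perp\alpha'$ | $\alpha,\alpha'$ | |
| $d_n$, $n\ge3$ | $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ in $D_n$ | $\alpha_1$ | |
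| $2b_n$, $n\ge2$ | twice $b_n$ | $\alpha_1$ | |
| $b_3''$ | $\alpha_1+2\alpha_2+3\alpha_3$ in $B_3$ | $\alpha_3$ | |

Positive nodes are white, a free node may be white or black, and the other nodes of the support are black. We put $c_2=b_2$, and call roots of type $a_n$ *$a$-roots*.

The last five types are called *even*. An even root $\sigma$ has $\sigma^+=2D$, and $p_D=2(\sigma,\cdot)/(\sigma,\sigma)$ on $\mathbb Z\Sigma$. There are also roots with support $F_4$ or $G_2$. Their supports meet no other root's support.

Luna's axioms [BL] include the following.

- **(L1)** Black nodes are orthogonal to $\Sigma$.
- **(L2)** If $2\alpha\in\Sigma$, then $\alpha^\vee$ is even and nonpositive on the other roots.
- **(L3)** If $\alpha+\alpha'\in\Sigma$ has type $aa$, then $\alpha^\vee=\alpha'^\vee$ on $\Sigma$.

Two roots *overlap* if their supports meet. The rank two classification [W] (see also [BCF]) gives the following overlapping pairs. The list can also be checked directly from the table and (L1)–(L3). The diagram named is the union of the supports.

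- (O1) $a_2,a_2$ in $A_3$.
- (O2) $a_n,a_n$ in $D_{n+1}$, $n\ge3$.
- (O3) $a_2,b_2$ in $B_3$.
- (O4) $a_2,c_n$ in $C_{n+1}$, $n\ge2$.
- (O5) $a_3,d_3$ in $D_5$.
- (O6) $a_5,d_4$ in $E_6$.
- (O7) $d_3,d_3$ in $A_5$; $d_5,d_5$ in $E_6$; $d_3,2b_2$ in $C_4$.
- (O8) $d_3,c_n$ in $C_{n+2}$, $n\ge2$.
- (O9) $b_3,c_3$ in $F_4$.
- (O10) $b_4,b_3''$ in $B_4$.
- (O11) $c_n$, $n\ge2$, with $2\alpha$ or $\alpha+\alpha'$, where $\alpha$ is its free node.

A *$B$-pair* is the pair $\{b_2,2\alpha\}$ in (O11). A *block* is a class of the equivalence relation generated by overlapping.

Suppose there is no $B$-pair. By (L3), an $aa$-root cannot be added to (O3) through (O11). So a block containing an $a$-root is one of the following:

- a single $a_n$;
- all sums of two adjacent nodes in a connected subdiagram;
- a chain of $a_2$'s followed by a $c_n$, $n\ge3$;
- the pair (O2), or three $a_3$'s in $D_4$;
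- a chain of $d_3$'s followed by an $a_3$, or the pair (O6).

An *arm* is a block $\mathcal B\ne\Sigma$ of $a$-roots with two properties. First, its support is a simply laced path $\alpha_1,\dots,\alpha_n$ in which only $\alpha_n$ has outside neighbours. Second, the root of $\mathcal B$ containing $\alpha_n$ has coefficient $-1$ at one color $K$ outside the path, and $0$ at all other colors outside the path.

Call $\Sigma$ *connected* if it cannot be split into two nonempty parts with orthogonal supports.

**Lemma 4.1.** *Suppose $\Sigma$ is connected, has support $S$ and at least two elements, and has no $B$-pair and no arm. Then it is one of the following.*

1. *A system of even roots.*
2. *A model system of simply connected type.*
3. *Nested $aa$-roots around an $a$-root in type $A$; a chain of $d_3$'s followed by an $a_3$; or (O6).*
4. *The pair (O2), or three $a_3$'s in $D_4$.*
5. *A chain of $a_2$'s followed by a $c_n$, $n\ge3$.*
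6. *The pair (O10); a pair (O11); or an $aa$-root joining the free nodes of two $c$-roots.*
7. *A chain of $d_3$'s followed by a $c_n$; the pair (O9); or $\{\alpha_1+\alpha_4,\alpha_2+\alpha_3\}$ in $F_4$.*
8. *In $C_n$, with $4\le k\le n$: the roots $\rho=\alpha_1+\alpha_k$ and $\sigma=\alpha_2+\dots+\alpha_{k-1}$, together with the $c$-root $\tau$ with free node $\alpha_k$ if $k<n$.*

*Proof.* We first record two observations. The axioms give:

$(*)$ Let $\tau$ have connected support, and let $\beta$ be an outside node with $\langle\beta^\vee,\tau\rangle=-1$. Then $\beta$ is white and $2\beta\notin\Sigma$. If $\beta+\beta'$ is an $aa$-root, then $\beta'$ is another neighbour of $\operatorname{supp}\tau$.

Call an $a$-root *flanked* if some $aa$-root has one node adjacent to each of its ends. A *leg* of a block is a component of the complement of its support which is a simply laced path, attached at one end by a simple edge.

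$(**)$ If the first node of a leg lies in an unflanked $a$-root, then the leg is covered by $a$-roots, and its last block is an arm.

To see this, apply $(*)$ successively along the leg. A $d_3$ cannot start at a white node. Later $a$-roots cannot be flanked, because $aa$-roots do not overlap $a$-roots.

*Case I: there is no $a$-root.* If the roots are not all even, there is a root $\tau$ of type $b_n$ or $c_n$. Suppose its support has a neighbour $\beta$. By $(*)$, a root containing $\beta$ either overlaps $\tau$, as in (O8) or (O9), or is $\alpha_1+\alpha_4$ in $F_4$. The axioms exclude an additional overlap (O11) in these cases. By (L1), (O8) can be prolonged only by further $d_3$'s. This gives 7.

Otherwise the support of every such $\tau$ is a component of $S$. Connectedness forces (O10) or (O11). If (O11) involves $\alpha+\alpha'$, then by (L3) all other roots are orthogonal to $\alpha'$. So $\alpha'$ is isolated or is the free node of a $c$-root. This gives 6.

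*Case II: there are $a$-roots, and none is flanked.* Let $\mathcal B$ be a block containing one. Suppose it has a leg. By the list of blocks, the first node $\beta$ pairs to $-1$ with some root of $\mathcal B$. By $(*)$ and $(**)$, $\beta$ lies in an $aa$-root whose two nodes are adjacent to the same end of an $a$-root of $\mathcal B$.

That end is the branch node of the diagram. Then $\mathcal B$ is an arm, or it has a leg at its other end to which $(**)$ applies. Both are excluded, so $\mathcal B$ has no leg.

If its support is a whole component, then $\Sigma=\mathcal B$, which is in 2–5. Otherwise the branch node or multiple edge lies outside $\operatorname{supp}\mathcal B$. Thus $\operatorname{supp}\mathcal B$ is a terminal path with one neighbour $\beta$. Then $\mathcal B$ is an arm, unless $\beta$ pairs to $-2$ with its last root and $2\beta\notin\Sigma$. In that event the diagram is $F_4$ and $\{\alpha_3+\alpha_4\}$ is an arm. Again both are excluded.

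*Case III: an $a$-root $\sigma$ is flanked by $\beta_1+\beta_1'$.* Then $\sigma$ overlaps no root. Indeed, (O1)–(O3) contradict (L3); in (O4) a flanking node would be the positive node of $c_n$; and (O5), (O6) leave no room in a Dynkin diagram. A third neighbour of $\operatorname{supp}\sigma$ would give an arm by $(*)$ and $(**)$.

Choose a maximal path
$$\beta_k,\dots,\beta_1,\ \operatorname{supp}\sigma,\ \beta_1',\dots,\beta_k'\qquad\text{with all }\beta_i+\beta_i'\in\Sigma .$$
A root disjoint from the path and adjacent to $\beta_i$ is also adjacent to $\beta_i'$, by (L3). Since the diagram has no cycle, it is an $aa$-root. This would give two branch nodes if $i<k$, and would contradict maximality if $i=k$.

So any further root meeting or adjacent to the path is a $c$-root whose free node is an end of the path. Then (L3) forces $k=1$, and we obtain 8. If there is no further root, the path is all of $S$. By (L3), it has type $A$, or it has type $C$ and $k=1$. This gives 3 or 8. ∎

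## 5. Systems without a $B$-pair

**Theorem 5.1.** *If $\Sigma$ has no $B$-pair, every primitive $\gamma$ has height $1$, or has height $2$ and is good. Hence all multiplications of nef bundles are surjective.*

We use induction on $\dim M$, together with Lemma 3.1. Restrictions and quotients again have no simple spherical root and no $B$-pair, since every element of $\Sigma$ is a sum of at least two nodes.

By restriction, we may assume that $\gamma$ involves every spherical root and that $\operatorname{supp}\Sigma=S$. Then $\Sigma$ is connected. Otherwise one part of $\gamma$ would be a move with smaller positive part.

We may also assume that
$$\text{every distinguished set contains a color of }\gamma^+. \tag{2}$$
Indeed, suppose $\Delta'$ is distinguished and avoids $\gamma^+$. Its defining combination is both nonnegative and nonpositive on $\gamma$. Hence $p_D(\gamma)=0$ for $D\in\Delta'$. Then $\gamma$ is primitive on the quotient, and induction applies.

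If $\Sigma=\{\sigma\}$, then $\gamma=\sigma$, which has height at most $2$. In height $2$, the class $\sigma=D+E$ is ample and $\omega_E=\omega_D^*$, so (1) applies. Assume from now on that $|\Sigma|\ge2$.

### 5.1. Systems with an arm

Let the arm have support $\alpha_1,\dots,\alpha_n$. Number its colors $D_1,\dots,D_m$ in order, and put $D_0=0$, $D_{m+1}=K$. Its roots are
$$\sigma_i=D_i+D_{i+1}-D_{i-1}-D_{i+2},\qquad 1\le i<m.$$
Here $m=2$ if the arm is a single $a_n$, and $m=n$ otherwise.

Let $\Sigma_0$ be the set of remaining roots. For $\delta\in\mathbb N\Sigma_0$ put $x(\delta)=-p_{D_m}(\delta)\ge0$. Every node moving $K$ is adjacent to $\alpha_n$. By the table, the coefficients of a root $\tau$ at these nodes sum to at least $p_K(\tau)$. Hence
$$x(\delta)\ge p_K(\delta). \tag{3}$$

Write $\gamma=\sum n_i\sigma_i+\gamma_0$ with $\gamma_0\in\mathbb N\Sigma_0$. Set $n_i=0$ for $i\notin[1,m-1]$, and $c=n_{m-1}\ge1$. Let $J=\{j\in[1,m-1]:j\equiv m-1\bmod2\}$. For $j\equiv m-1$ with $-1\le j<m$, telescoping gives
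$$\sum_{i\in J,\ i>j}p_{D_i}(\gamma)=c-n_j+n_{j+1}\ \ge\ c-n_j. \tag{4}$$
Taking $j\le0$ shows that $\gamma^+$ contains at least $c$ colors indexed by $J$, counted with multiplicity. Let $j_1\ge\dots\ge j_c$ be the largest such indices. By (4), $n_j\ge\#\{a:j_a\le j\}$ for $j\in J$. Therefore $\sum_a\eta_{j_a}\preceq\gamma$, where
$$\eta_j=\sigma_j+\sigma_{j+2}+\dots+\sigma_{m-1}=D_j-D_{j-1}+D_m-K .$$

By induction, $\gamma_0$ has a move of height at most $2$. Let $\delta$ be any such move, and put
$$b=\min\{c,\,p_K(\delta^+)\},\qquad \gamma_1=\delta+\eta_{j_1}+\dots+\eta_{j_b}.$$
By (3), $p_{D_m}(\gamma_1)\le0$. Since $p_K(\gamma_0)=p_K(\gamma)+c$, we also have $p_K(\gamma_1)\le p_K(\gamma^+)$. So $\gamma_1$ is a move of $\gamma$, of height at most that of $\delta$.

By primitivity, $\gamma^+=\gamma_1^+$, and $\gamma$ has height at most $2$. Counting the arm's colors on both sides gives $b=c$. Thus $\gamma^+$ contains exactly $c$ colors of the arm. It remains to treat height $2$, with $c=1$ or $c=2$.

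**Lemma 5.2.** *If $c=1$, then $\gamma$ is good.*

*Proof.* We have $n_1+n_{m-2}=\sum_{i<m}p_{D_i}(\gamma)\le1$, so $m=2$. Write $D=D_1$ and $D'=D_2$. The arm is the single root $\sigma=D+D'-K$, and
$$\gamma=\sigma+\gamma_0=D+E-F,$$
where $F=\gamma^-$ and $E$ is a color outside the arm.

The triple $(K,E,F+D')$ has difference $\gamma_0$, and it is low. Indeed, let $0\neq\delta\preceq\gamma_0$. If $\delta^+\le E$, then $\delta$ is a move of $\gamma$ of height one. If $\delta^+\le K$, then $\sigma+\delta$ is such a move, by (3). Both contradict primitivity.

By induction this triple is good. The rank one case gives $s^\sigma V_K\subset V_DV_{D'}$. Hence
$$s^\gamma V_{F+D'}\subset V_DV_{D'}V_E\subset V_D\,\Gamma(E+D').$$

We now cancel $D'$. A summand $s^\delta V_{E+D'-\delta}$ can contribute to $s^\gamma V_{F+D'}$ only if $\delta\preceq\gamma$. For such a summand $p_D(\delta)\le0$, so $\delta$ does not involve $\sigma$. Then $\delta^+\le E$, which forces $\delta=0$. So only $V_{E+D'}$ contributes. Choose a highest weight vector $T'\in V_D\otimes V_{E+D'}$ of weight $\omega_{F+D'}$ with $m(T')\ne0$, where $m$ denotes multiplication.

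By the formula of Parthasarathy, Ranga Rao and Varadarajan [PRV], highest weight vectors of dominant weight $\nu$ in $V(\lambda)\otimes V(\mu)$ correspond to
$$\{v\in V(\lambda)_{\nu-\mu}:\ X_\alpha^{\langle\alpha^\vee,\mu\rangle+1}v=0\ \text{ for all }\alpha\in S\}.$$
Here $X_\alpha$ is a root vector, and $v$ is the coefficient of the highest weight vector of $V(\mu)$.

The vector $v$ attached to $T'$ has weight $\omega_D-\gamma$. The support of $\gamma-\alpha_n$ is disconnected, and $\omega_D$ is fundamental. So $\omega_D-\gamma+\alpha_n$ is not a weight of $V_D$, and $X_{\alpha_n}v=0$. Since $\omega_{D'}$ is the fundamental weight of $\alpha_n$, the same $v$ defines a highest weight vector $T\in V_D\otimes V_E$ of weight $\omega_F$.

Multiply the second factor of $T$ by $f_{D'}$. The component of the result in $V_D\otimes V_{E+D'}$ has coefficient $v$, so it equals $T'$. The other components have zero product, because the other summands do not contribute. Thus $m(T)f_{D'}=m(T')\ne0$. Hence $m(T)$ generates $s^\gamma V_F$ inside $V_DV_E$. ∎

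**Lemma 5.3.** *If $c=2$, then $\gamma$ is good.*

*Proof.* Now $\gamma^+$ consists of colors of the arm. Hence $G$ is simple, since $\gamma$ would be antidominant on any other component. The equality $b=c$ shows that $\gamma_0^+=2K$ and that $\gamma_0$ has no move of height one.

Normalize $(\alpha_n,\alpha_n)=2$. Let $\pi$ be the orthogonal projection of $-\alpha_n$ onto the span of $\operatorname{supp}\Sigma_0$. It is also the projection of $\omega_K$. By (3), $x:=x(\gamma_0)=(\pi,\gamma_0)\ge2$. Moreover
$$(\gamma_0,\gamma_0)=\sum_Dp_D(\gamma_0)(\omega_D,\gamma_0)\le2x, \tag{5}$$
with equality only if $\gamma_0=2\pi$.

We claim that $x=2$ and that equality holds. In types $B$ and $C$ we have $(\pi,\pi)=1$, so this follows from Cauchy–Schwarz.

In the other types $(\gamma_0,\gamma_0)$ is even. (For a long arm in $F_4$, note that $\Sigma_0=\{2\alpha_3,2\alpha_4\}$.) Projecting $\gamma_0$ onto the plane of $\alpha_{n-1},\alpha_n$ gives $\frac23x^2<(\gamma_0,\gamma_0)$. With (5), this forces $x=2$ and $(\gamma_0,\gamma_0)=4$.

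So $\gamma_0=2\pi$ and $(\pi,\pi)=1$. It follows that $\alpha_1+\dots+\alpha_n+\pi$ is the fundamental weight of the end node $\alpha_1$, and has squared length $1$. By the tables of fundamental weights, $G$ has type $B$, $C$ or $D$, and $\pi=\varepsilon_{n+1}$, up to triality. On $M(\Sigma_0)$, the module $V_K$ is therefore the standard orthogonal or symplectic representation.

We next show that $|\Sigma_0|=1$. A distinguished set for $M(\Sigma_0)$ avoiding $K$ would contradict (2). By Farkas' lemma, there is a nonempty open cone of $\delta\in\mathbb Q_{>0}\Sigma_0$ with $p_D(\delta)<0$ for all colors $D\ne K$ of $M(\Sigma_0)$. For integral $\delta$ in this cone and large $\ell$, all multiples of $\ell\pi-\delta$ are highest weights in the section ring of $K$.

That ring is a finite module over $\operatorname{Sym}V_K$, since $V_K$ has no base points. All highest weights of $\operatorname{Sym}V_K$ are multiples of $\pi$. So those of the section ring lie at bounded distance from $\mathbb R\pi$. Thus every such $\delta$ lies in $\mathbb Q\pi$, and $|\Sigma_0|=1$.

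Since $\gamma_0$ has no move of height one, $\Sigma_0=\{2\varepsilon_{n+1}\}$. The table now excludes type $C$. If $m=2$, then $p_{D_2}+p_K$ vanishes on $\Sigma$, contradicting (2). So the arm is a chain of $a_2$'s, and (R3) applies. ∎

### 5.2. Systems without an arm

We follow the list of Lemma 4.1. Every sum of distinct roots is $\preceq\gamma$. Whenever we find a move of height one, primitivity finishes the case.

**1.** Here $\Sigma$ is the basis of an irreducible root system with fundamental weights $\Delta$. If $\gamma^+\ge2D$, the root belonging to $D$ is a move. If $\gamma^+\ge D+E$ with $D\ne E$, the sum along the path joining their roots is a move. So the height is at most $2$.

In height $2$, (R1) gives $\gamma=D+E$ with $D,E$ minuscule. Since $H$ is reductive, there is a nef $D^*$ with weight $\omega_D^*$ and with $H$-character opposite to that of $D$. Then $D^*\equiv E\bmod\mathbb Z\Sigma$, so $E\preceq D^*$. Likewise $D\preceq E^*$. Hence $\omega_E=\omega_D^*$, and (1) applies.

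**2.** A minimal move has height at most $2$ by (R2), hence so does $\gamma$. Low triples are good by (R2).

**3.** The roots are $\rho_i=2D_i-D_{i-1}-D_{i+1}$, for $1\le i\le k$, and $\sigma=D'+D''-D_k$. Here $D_0=0$, $D_{k+1}=D'+D''$ and $\omega_{D''}=\omega_{D'}^*$.

If $p_{D_i}(\gamma)>0$ for some $i\le k$, then $\rho_i+\dots+\rho_k+\sigma=D_i-D_{i-1}$ is a move. Otherwise, let $n_1,\dots,n_{k+1}$ be the coefficients of $\gamma$, and put $g_i=n_i-n_{i-1}$ with $n_0=0$. Then
$$1\le g_1\le\dots\le g_{k+1}=p_{D'}(\gamma)=p_{D''}(\gamma).$$
So $\sigma$ is a move, all $g_i$ equal $1$, and $\gamma=D'+D''$. Strictly decreasing positive $g_i$ define an ample class, so (1) applies.

**4.** In (O2) the roots are $D\pm(D'-D'')$. Their sum $2D$ is a move, so the distinguished set $\{D',D''\}$ contradicts (2).

For three $a_3$'s, the roots are $\sigma_{ij}=D_i+D_j-D_k$. The sum of the three color coefficients of $\gamma$ is at least $3$. But some $\sigma_{ij}$, or some $\sigma_{ij}+\sigma_{ik}=2D_i$, is then a move of height $2$. This contradicts primitivity.

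**5.** Write the colors as $D_i=e_1+\dots+e_i$, $1\le i\le k+1$. The roots are $\sigma_i=e_i-e_{i+2}$, for $i<k$, and $\tau=e_k+e_{k+1}$. The sum of the even-indexed coordinates of $\gamma$ is its coefficient of $\tau$, which is positive. So $p_{D_t}(\gamma)>0$ for some $t\ge2$. Then $\sigma_{t-1}+\dots+\sigma_{k-1}+\tau=D_t-D_{t-2}$ is a move.

**6.** Let $\rho$ be the even root, with $\rho^+=2D$. Every other root $\tau$ equals a color $D_\tau$, and $\mathbb N\Sigma$ contains ample classes. The root $\rho$ is a move, so $\gamma^+=2D$ and $\rho$ occurs once in $\gamma$. We have $\rho=2D-\sum D_\tau$, except that $\rho=2D-2D_\tau$ in type $2a_1$. Thus either $\gamma=2D$ and (1) applies, or $\gamma=2D-D_\tau$ and Lemma 2.1 applies.

**7.** In the chain, the roots are $2D_i-D_{i-1}-D_{i+1}$, for $i<k$, and $D_k-D_{k-1}$. Their terminal sums are $D_i-D_{i-1}$. In (O9) both roots have height one. In the last system the roots are $2D_1-D_2-D_3$ and $D_2-D_1$, with sum $D_1-D_3$. In each case every color of $\gamma^+$ gives a move of height one.

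**8.** Let $a,b$ be the coefficients of $\rho,\sigma$ in $\gamma$. Then $p_{D_{\alpha_1}}(\gamma)=2a-b$ and $p_{D_{\alpha_2}}(\gamma)=b-a$. If $2a>b$, then $\rho+\sigma$ is a move with positive part $D_{\alpha_1}$. Otherwise $\rho+2\sigma+\tau=D_{\alpha_2}$ is a move, where $\tau=0$ if $k=n$.

This proves Theorem 5.1. ∎

## 6. Systems with a $B$-pair

### 6.1. Reduction to one family

By restriction, assume $\operatorname{supp}\Sigma=S$. Let $\{\beta+\alpha,2\alpha\}$ be a $B$-pair. Then $\alpha$ has no other neighbour $\alpha'$. Indeed, the overlap list and (L2) leave only $2\alpha'$ as a possible root containing $\alpha'$, and $(*)$ excludes it.

So the component has type $B$. By $(*)$ and $(**)$, all its other roots are $a$-roots. By uniqueness [Lo], $M$ is a product of varieties of this kind and one variety without a $B$-pair. Multiplication on a product is the tensor product of the multiplications. It therefore suffices to treat one such factor.

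Number its colors $D_1,\dots,D_r$ along the diagram, and put $D_0=0$. Identify $\operatorname{Pic}M$ with $\mathbb Z^r$ by $D_i=e_1+\dots+e_i$. Nef classes are then partitions $E=(E(1),\dots,E(r))$. The set $\Sigma$ consists of
$$\sigma_{r-1}=e_{r-1},\qquad\sigma_r=2e_r,\qquad\text{and some of the }\sigma_i=e_i-e_{i+2}\ (i\le r-2).$$
For $\gamma=(g_1,\dots,g_r)$, put $N_i=g_i+g_{i-2}+\cdots$, with $N_i=0$ for $i\le0$. The coefficient of $\sigma_i$ in $\gamma$ is $N_i$ for $i<r$, and $N_r/2$ for $i=r$. Congruences below are modulo $2$.

Call $t$ *special* if $t\equiv r$, $2\le t\le r-2$, and $\sigma_{t-1},\dots,\sigma_r\in\Sigma$. By the overlap list, these indices correspond exactly to the special subdiagrams. The corresponding exceptional classes, called *$t$-exceptional*, are those with
$$E(t-1)=E(t)=1,\qquad E(t+1)=0 .$$
Put $\gamma_t=e_{t-1}+2e_t$.

Suppose $\gamma\in\mathbb N\Sigma$ involves $\sigma_{r-1}$ and $\sigma_r$, and that $g_i\le0$ for $i>t$. Then $N_i\ge N_{i+2}$ for $t-1\le i\le r-2$. Consequently $t\ge2$, and one of the following holds:

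- **(a)** $t\not\equiv r$, and $e_t=D_t-D_{t-1}\preceq\gamma$;
- **(b)** $t\equiv r$, $N_{t-2}>0$, and $\sigma_{t-2}+\gamma_t=D_t-D_{t-3}\preceq\gamma$;
- **(c)** $t\equiv r$, $N_{t-2}=0$, $g_t\ge2$, and $\gamma_t\preceq\gamma$.

**Proof of Theorem C.** Let $\gamma$ be primitive. If it does not involve a $B$-pair, apply Theorem 5.1. Otherwise it lies in one factor as above. Take for $t$ the largest index occurring in $\gamma^+$. Cases (a) and (b) give a move of height one. In case (c), $2e_t=2D_t-2D_{t-1}$ is a move of height two. ∎

### 6.2. Low triples

**Lemma 6.1.** *Let $(D,E,F)$ be low, with $D$ a color. Then it is good, except possibly when, for some special $t$, we have $D=D_t$, $E$ is $t$-exceptional, and $D+E-F=\gamma_t$.*

*Proof.* By Theorem 5.1 we may assume that $\gamma=D+E-F$ involves $\sigma_{r-1}$ and $\sigma_r$. Let $t$ be the number of nonzero parts of $D+E$. Lowness excludes (a) and (b), so (c) holds.

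Since $e_{t-1}\preceq\gamma$, lowness shows that $D_{t-1}$ does not occur in $D+E$. Since $2e_t\preceq\gamma$, it also gives $E(t)\le1$. As $g_t\ge2$, it follows that $D=D_t$ and $E$ is $t$-exceptional. Moreover $g_t=2$ and $g_i=0$ for $i>t$.

We claim that $N_{t-3}=0$. Put $u_j=N_j-N_{j+1}$, so that $p_{D_j}(\gamma)=u_j-u_{j-2}$. If $N_{t-3}>0$, then $u_{t-3}>0$. Choose the least $j\equiv t-3$ such that $u_j,u_{j+2},\dots,u_{t-3}$ are all positive. Then $p_{D_j}(\gamma)>0$ and $e_j\preceq\gamma$, contradicting lowness.

Now $\delta=\sum_{i\le t-4}N_i\sigma_i$ equals $(g_1,\dots,g_{t-2},0,\dots,0)$, and $g_{t-2}\le0$. So $\delta^+\le E$, and lowness gives $\delta=0$. Therefore $\gamma$ is $\gamma_t$ or $2e_{t-1}+2e_t$.

Restrict to $\{\sigma_{t-1},\dots,\sigma_r\}$. This is the model system of $SO(4k+1)$, where $2k=r-t+2$. It has ample classes in $\mathbb N\Sigma$, for example twice any partition with $2k$ distinct positive parts. The triple becomes $(D_2,D_2,0)$ or $(D_2,D_2,D_1)$. The first is good by (1). The second is good for $k=1$ by Lemma 2.1. For $k\ge2$ it is the stated exception. ∎

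**Lemma 6.2.** *Let $t$ be special, let $D,E$ be $t$-exceptional, and put $F=D+E-\gamma_t$. Then:*

1. *$s^{\gamma_t}V_F\not\subset\Gamma(D)\Gamma(E)$;*
2. *$(D+e_{t+1},E,F)$ and $(D,E+e_{t+1},F)$ are good.*

*Proof.* The class $F$ is nef, since $\gamma_t^+=2D_t$. Restrict to the model system of $SO(4k+1)$, $k\ge2$. Then $D=E=D_2$ and $F=D_1$.

For part 1, which is the example of [BGM, §9.1], the only partition $\preceq D_2$ is $D_2$. So $\Gamma(D_2)=\Lambda^2\mathbb C^{4k+1}$. Its tensor square does not contain $\mathbb C^{4k+1}$.

For part 2, the triple $(D_1,D_2,D_3)$ is good by the rank one case. By (1), $\langle h_{D_3},h_{D_3}\rangle\ne0$. So some invariant trilinear form is nonzero on $h_{D_1}\otimes h_{D_2}\otimes h_{D_3}$. All three modules are self-dual, so $(D_3,D_2,D_1)$ is good. ∎

### 6.3. Proof of Theorem A

Lemma 6.2(1) proves that exceptional pairs fail. We prove the converse in three steps.

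*Step 1: $D=D_k$ with $k$ not special.* Let $F\preceq D+E$ be nef. Choose a low triple $(D',E',F)$ with $D'\preceq D$ and $E'\preceq E$. Since $D'(1)\le1$, the class $D'$ is zero or a color. If the triple is good, we are done; this includes $D'=0$.

Otherwise, by Lemma 6.1, $D'=D_t$ with $t$ special, $E'$ is $t$-exceptional, and $F=D_t+E'-\gamma_t$. As $k\ne t$, we have $k>t$. The coefficient formulas then give $D_{t+1}\preceq D_k$. Lemma 6.2(2) yields $s^{D+E-F}V_F\subset\Gamma(D)\Gamma(E)$.

*Step 2: $D=D_k$ with $k$ special, and $E$ not $k$-exceptional.* The same argument works unless $t=k$. In that case put $\eta=E-E'\in\mathbb N\Sigma$. Its coordinates beyond $t$ are nonnegative.

- If $N_{t+1}(\eta)>0$, then $e_{t+1}\preceq\eta$. So $E'+e_{t+1}\preceq E$, and Lemma 6.2(2) applies.
- If $N_{t-2}(\eta)>0$, then $D_t-D_{t-3}\preceq\gamma_t+\eta$. So $D_{t-3}\preceq D_t$ and $F\preceq D_{t-3}+E$. The class $D_{t-3}$ is zero or is covered by Step 1.
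- Suppose both numbers vanish. Since $N_{t+1}(\eta)=N_{t-1}(\eta)+E(t+1)$, we get $E(t+1)=0$ and $N_{t-1}(\eta)=0$. Hence $\eta(t-1)\le0\le\eta(t)$, that is, $E(t-1)\le1\le E(t)$. So $E$ is $t$-exceptional, contrary to assumption.

*Step 3: arbitrary $D,E$, not both exceptional for the same index.* We may assume that $E$ has $t$ nonzero parts and $D$ has at most $t$. If both have $t$ parts and $t$ is special, we may also assume that $E$ is not $t$-exceptional.

Add the colors of $D$ to $E$ one at a time. Every intermediate class has $t$ nonzero parts, and it can be $t$-exceptional only if $E$ is. So each multiplication is surjective by Step 1 or Step 2. Therefore
$$\Gamma(D+E)=\Pi(D)\Gamma(E)\subset\Gamma(D)\Gamma(E).$$
This completes the proof. ∎
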